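\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\Large\bf On the least tunneling time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distortion of a non-relativistic wave packet by a potential barrier is
governed by the phase time and the amplitude time. We find the largest
advance they allow, over all non-negative barriers with a given width $d$
and a given transmission probability $T$ at energy $\epsilon$. If $d$ is at
least one de Broglie wavelength, the phase time of traversal is never below
$\frac32(\pi T/2)^{1/3}\hbar/\epsilon$, and the constant is the best
possible. The opaque limit of the least time is obtained for every width.
Its exponent changes from $1/4$ to $1/3$ at half a wavelength, and its
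coefficient jumps at one wavelength. For wide barriers the least time is
the sum of the cube-root term and $\sqrt T$ times the free time of flight,
with a uniform error bound. The speed-up effect is included in that formula
by a simple change of $T$.
\end{abstract}

\newpage
A wave packet which has crossed a potential barrier is usually weak, and it
may be found ahead of a packet which moved freely. For an opaque
rectangular barrier the gain is almost the whole time of flight across the
barrier \cite{hartman}. One may therefore ask how much intensity must be
given up for a given advance, if the shape of the barrier can be chosen at
will.

Marinov and Segev \cite{ms} reduced the distortion of a nearly
monochromatic packet to two parameters,
\begin{equation}
\tau^{\rm W}=d(\arg A)/d\epsilon,\qquad \tau^{\rm A}=d(\ln|A|)/d\epsilon .
\end{equation}
Here $A(\kappa)$ is the transmission amplitude, $\epsilon=\kappa^2/2m$, and
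$\hbar=1$. We write $v=\kappa/m$, $T=|A|^2$ and $R=1-T$. For a Gaussian
packet with momentum spread $\Delta p_0$, their first-order result for the
coordinate distribution at time $t$ is
\begin{gather}
{\cal P}_t(q)\approx T\,{\cal P}^0_t(q)
\left[1+v\tau_0\frac{q-Q}{(\Delta q)^2}\right],\label{ms}\\
\tau_0=g\tau^{\rm A}-\tau^{\rm W},\qquad g=2t(\Delta p_0)^2/m,\nonumber
\end{gather}
where the free distribution ${\cal P}^0_t$ has center $Q$ and width
$\Delta q$. The packet is advanced by $v\tau_0$, and the term with $g$ is
the speed-up effect. The possible values of $\tau_0$ were not determined in
that work.

Restrictions of three kinds are known for a barrier of width $d$.
\begin{itemize}
\item Wigner's {\em causality} argument \cite{wigner}, adapted to even
potentials on a line, gives $\tau^{\rm W}+d/v\ge-1/(2\epsilon)$
\cite{dijk}. Muga et al.\ \cite{muga} improved this to
$\tau^{\rm W}+d/v\ge0$ in the absence of bound states. These bounds do not
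involve $T$.
\item Kiukas, Ruschhaupt and Werner \cite{krw} proved that a positive
barrier cannot increase the probability of arrival before a
{\em deadline}. This leaves room for a large advance of a weak and broad
packet.
\item Han \cite{han} recently proved a {\em square-root law},
$\tau\ge\sqrt T\,d/c$, for the traversal time of waves with a finite front
speed $c$, and showed that optical stacks attain it. The same work contains
a joint constraint on the delay and the energy dependence of $T$ for Dirac
particles, and opaque limits for media of bounded contrast. It is the
closest to the present one.
\end{itemize}

Our aim is to solve the extremal problem for the Schr\"odinger equation
with the barriers of Ref.~\cite{ms}, $V\ge0$. By a barrier we mean a
non-negative integrable function on $[0,d]$, plus finitely many repulsive
$\delta$-terms in that interval. Its height is not restricted. Put
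\begin{equation}
\begin{gathered}
L=\kappa d,\qquad \theta=2\epsilon(\tau^{\rm W}+d/v),\qquad
\theta^{\rm A}=2\epsilon\tau^{\rm A},\\
\theta_g=\theta-g\theta^{\rm A}=2\epsilon(d/v-\tau_0),\qquad T_g=T-g^2R .
\end{gathered}
\end{equation}
Thus $L=2\pi$ is one wavelength. Let $g$ be any real number with $T_g>0$.
We shall prove three statements.

i) {\em Every barrier satisfies}
\begin{align}
\theta_g&\ge L\sqrt{T_g},\label{sqrt}\\
\theta_g&\ge\tfrac32(4\pi T_g)^{1/3}
+\pi\lfloor L/\pi-2\rfloor\sqrt{T_g}\qquad(L\ge2\pi).\label{cube}
\end{align}

ii) {\em If $L\ge7\pi/2$, then for any such $T$ and $g$ there is a barrier
with transmission probability $T$ and}
\begin{equation}
\theta_g\le\tfrac32(4\pi T_g)^{1/3}+L\sqrt{T_g}+15\,T_g^{5/12}.
\label{upper}
\end{equation}
Together with (\ref{cube}), this gives the largest distortion in
Eq.~(\ref{ms}),
\begin{equation}
\sup_V\tau_0=\bigl(1-\sqrt{T_g}\bigr)\frac dv
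-\frac{3}{2\epsilon}\Bigl(\frac{\pi T_g}{2}\Bigr)^{1/3}
+\frac{C}{2\epsilon}\,T_g^{5/12},\qquad |C|\le15 .\label{sup}
\end{equation}

iii) {\em Let $\theta_{\min}$ be the infimum of $\theta$ over barriers with
given $T$ and $L$. As $T\to0$ at fixed $L$,}
\begin{equation}
\theta_{\min}\sim
\begin{cases}
(2\sin L)^{1/2}\,T^{1/4}, & 0<L<\pi,\\[2pt]
\tfrac32\,[4(L-\sin L)\,T]^{1/3}, & \pi\le L<2\pi,\\[2pt]
\tfrac32\,(4\pi T)^{1/3}, & L\ge2\pi .
\end{cases}\label{opaque}
\end{equation}

Inequality (\ref{sqrt}) is the Schr\"odinger counterpart of Han's bounds.
The new results are (\ref{cube})--(\ref{opaque}). They show, in particular,
that at every fixed width the square-root law falls short of the true
minimum by an unbounded factor as $T\to0$.

The tool will be the representation of a complex solution of the wave
equation as a plane orbit \cite{milne}. In this picture the condition
$V\ge0$ says that the orbit can only be pushed outwards, and good barriers
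are easy to construct. We begin by expressing the two times through
integrals over the barrier. The formula for $\theta$ is a version of the
known relation between the phase and dwell times \cite{smith}.

Set $x=\kappa q$ and $U=V/\epsilon$. For momenta $k\kappa$ near $\kappa$
the equation is $-\psi''+U\psi=k^2\psi$. The vector $(\psi,\psi'/k)$ is
propagated by a real matrix $Y(x)$ of unit determinant, with $Y(0^-)=1$ and
\[
Y'=\begin{pmatrix}0&k\\ U/k-k&0\end{pmatrix}Y .
\]
Let $M=Y(L^+)$. Matching to plane waves gives
\[
2e^{-ikL}/A=f(M),\qquad f(M)\equiv M_{11}+M_{22}+i(M_{21}-M_{12}),
\]
so that $\theta^{\rm A}+i\theta=-f(\partial_kM)/f(M)$ at $k=1$. With
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ one has
$Y^{-1}J=JY^{\sf T}$, and variation of constants yields
\[
\partial_kM=MJG,\qquad
G=\int_0^LY^{\sf T}\operatorname{diag}(1+U,1)\,Y\,dx .
\]
Here and below the integrals include $\delta$-terms at the end points.

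Write $M=O_2DO_1$, where $O_{1,2}$ are rotations,
$D=\operatorname{diag}(\lambda^{-1},\lambda)$ and $\lambda\ge1$. A rotation
on either side multiplies $f$ by a phase factor. Hence
\[
\lambda+\lambda^{-1}=2/\sqrt T,\qquad
\lambda-\lambda^{-1}=2\sqrt{R/T}.
\]
Take the two real solutions whose initial data are the columns of
$O_1^{\sf T}$, multiply them by $\lambda^{1/2}$ and $\lambda^{-1/2}$
respectively, and call the results $u_1,u_2$. Their Wronskian is 1. To the
left of the barrier,
\begin{equation}
u_1^2+u_1'^2=\lambda,\qquad u_2^2+u_2'^2=\lambda^{-1},\qquad
u_1u_2+u_1'u_2'=0,\label{outer}
\end{equation}
and to the right the same holds with $\lambda$ and $\lambda^{-1}$
interchanged. Define $K_{ij}=\int_0^L[u_i'u_j'+(1+U)u_iu_j]\,dx$.
Multiplying the matrices,
\[
f(DJO_1GO_1^{\sf T})=-(\lambda-\lambda^{-1})K_{12}-i(K_{11}+K_{22}),
\]
and division by $-f(D)$ gives
\begin{equation}
\theta=\half\sqrt T\,(K_{11}+K_{22}),\qquad
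\theta^{\rm A}=\sqrt R\,K_{12}.\label{gram}
\end{equation}

Let us call an {\em orbit} any complex solution of $z''=(U-1)z$ with
$\im(\bar zz')=1$. With $x$ as time, it describes a plane oscillator with
unit angular momentum under the outward force $Uz$. A term
$\beta\delta(x-x_1)$ in $U$ is a radial kick, which adds $\beta z$ to $z'$.
Where $U=0$ the orbit is an ellipse whose semi-axes have product 1. There
$|z|^2+|z'|^2$ is the sum of the squared semi-axes, and $\arg(z^2+z'^2)$ is
twice the angle of the major axis. Put $\rho=|z|^2$ and
\begin{equation}
F=\half\int_0^L\bigl[|z'|^2+(1+U)\rho\bigr]dx
=\int_0^L\rho\,dx+\tfrac14\bigl[\rho'(L^+)-\rho'(0^-)\bigr].\label{F}
\end{equation}
The two forms agree because $\rho''=2|z'|^2+2(U-1)\rho$. For $T<1$ and
$T_g>0$ define
\[
N=2/\sqrt{T_g},\qquad \chi=\arg\bigl(-g+i\sqrt{T_g}\bigr)\in(0,\pi).
\]
{\em A barrier has transmission probability $T$ if and only if it has an
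orbit with $|z|^2+|z'|^2=N$ on both sides, whose major axis is turned by
$\chi$ (mod $\pi$) in passing from left to right. For that orbit,}
\begin{equation}
\theta_g=\sqrt{T_g}\;F .\label{key}
\end{equation}

To see this, define $\alpha\in(0,\pi)$ by $g=-\sqrt{T/R}\,\cos\alpha$, so
that $T_g=T\sin^2\alpha$, and take
\begin{equation}
z=(e^{-i\alpha/2}u_1+e^{i\alpha/2}u_2)/\sqrt{\sin\alpha}.\label{z}
\end{equation}
By (\ref{outer}), $|z|^2+|z'|^2=N$ on both sides, while
$z^2+z'^2=N(\cos\alpha\mp i\sqrt R\sin\alpha)$ on the left and on the right.
The axis is thus turned by $\chi$. Also
$2F\sin\alpha=K_{11}+K_{22}+2K_{12}\cos\alpha$, which is (\ref{key}) by
(\ref{gram}). Conversely, let a barrier have an orbit of the stated kind.
The two outer ellipses differ, so $\lambda>1$. If $z=c_1u_1+c_2u_2$, the
equality of $|z|^2+|z'|^2$ on the two sides forces $|c_1|=|c_2|$, so $z$ has
the form (\ref{z}) up to a constant phase. The numbers $N$ and $\chi$ then
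determine $T_g$ and $g$, and hence $T=(T_g+g^2)/(1+g^2)$. In the case $T=1$
one has $\theta^{\rm A}=0$, and (\ref{key}) holds with $z=u_1+iu_2$ and
$N=2$.

We can now prove statement i). Since $|z|^2+|z'|^2\ge2\im(\bar zz')=2$ and
$U\ge0$, the first form of $F$ gives $F\ge L$, which is (\ref{sqrt}).

For (\ref{cube}) we use Sturm comparison in the following form. Let $w$ be
a real solution, and let $w_0$ be the free solution with the same data at
$x_1^-$. If $w_0\ge0$ on $[x_1,x_2]$ and $x_2-x_1\le\pi$, then $w\ge w_0$
there. Indeed, all terms obtained by iterating
$w(x)=w_0(x)+\int_{x_1}^x\sin(x-y)U(y)w(y)\,dy$ are non-negative. In
particular,
\begin{equation}
\im\bigl(\ov{z(x)}\,z(y)\bigr)\ge\sin(y-x),\qquad 0\le y-x\le\pi,
\label{sturm}
\end{equation}
since the left side is a solution in $y$ which vanishes at $y=x$ with unit
slope. If $z=w_1+iw_2$, then on any interval of length $\pi$
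\begin{equation}
\int w_1^2\int w_2^2\ge
\half\iint\bigl[\im\bigl(\ov{z(x)}z(y)\bigr)\bigr]^2dx\,dy\ge\frac{\pi^2}4,
\qquad\text{so}\quad\int\rho\ge\pi .\label{period}
\end{equation}

Consider the left edge of the barrier. Rotate the plane so that
\[
z(0)=r>0,\qquad z'(0^-)=-b+i/r,\qquad N=b^2+\nu,\qquad
\nu\equiv r^2+r^{-2},
\]
and write $r=a\sin x_0$, $b=a\cos x_0$, with $a>0$ and $0<x_0<\pi$.
Comparison gives
\begin{equation}
w_1\ge a\sin(x_0-x)\ \ \text{on }[0,x_0],\qquad
w_2\ge r^{-1}\sin x\ \ \text{on }[0,\pi].\label{comp}
\end{equation}
Hence the quantities $X_j=2\int_0^\pi w_j^2\,dx$ satisfy
\[
X_1+rb\ge a^2x_0,\qquad X_2\ge\pi/r^2,\qquad X_1X_2\ge\pi^2 .
\]
We claim that
\begin{equation}
H\equiv X_1+X_2+rb\ \ge\ B\equiv\tfrac32(2\pi N)^{1/3}
=\min_{s>0}\bigl(s\sqrt N+\pi/s^2\bigr).\label{edge}
\end{equation}
There are three cases.
\begin{itemize}
\item Let $b\ge0$ and $r\le1$. Then $X_2\ge\pi/r^2\ge\pi$, so
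$X_1+X_2\ge X_2+\pi^2/X_2\ge\pi\nu$. Note that $\sqrt N-b\le\nu/\sqrt N$.
If $\nu\le\pi r\sqrt N$, it follows that $rb\ge r\sqrt N-\pi r^2$, and
$H\ge r\sqrt N+\pi/r^2\ge B$. Otherwise
$N<\nu^2/(\pi r)^2\le\nu^3/\pi^2$, and $B<\frac32\nu<H$.
\item Let $b\ge0$ and $r>1$. We use $B\le\sqrt N+\pi$. If $r\le3$, then
$\sqrt N\le b+\sqrt\nu<b+\pi$, so $B<b+2\pi\le H$. If $r>3$, then $a>3$ and
$\sqrt N<a+1$, so $B<3a<ar\le a^2x_0\le H$.
\item Let $b<0$. Then $x_0>\pi/2$. Since $a^2=N-r^{-2}$ and $r^2<N$, we get
$H\ge\frac\pi2a^2+\pi/r^2\ge\frac\pi2(N+N^{-1})$. The ratio of the last
expression to $B$ exceeds 1 at $N=2$ and increases for $N\ge2$.
\end{itemize}
This proves (\ref{edge}). The right edge is treated by passing to the orbit
$\ov{z(L-x)}$ of the reflected barrier. As $\rho'(0^-)=-2rb$, the second
form of $F$ gives, for $L\ge2\pi$,
\[
F=\half(H_{\rm left}+H_{\rm right})+\int_\pi^{L-\pi}\rho\,dx
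\ge B+\pi\lfloor L/\pi-2\rfloor ,
\]
where (\ref{period}) was used. Since
$\sqrt{T_g}\,B=\frac32(4\pi T_g)^{1/3}$, this is (\ref{cube}).

To prove statement ii) we construct an orbit with the given $N$ and $\chi$.
(For $T=1$ take $V=0$.) The barrier will be a set of $\delta$-terms, a type
already known to give short phase times \cite{aer}. Choose
\[
r=\min\{1,(2\pi/\sqrt N)^{1/3}\},\qquad b=\sqrt{N-\nu}.
\]
Here $\nu\le N$: this is clear if $r=1$, and otherwise $N>4\pi^2$ and
$r^{-2}=(N/4\pi^2)^{1/3}<N-1$. Start from $z(0)=r$, $z'(0^-)=-b+i/r$, and
apply a kick of strength $b/r$. The orbit becomes
\begin{equation}
z=r\cos x+ir^{-1}\sin x .\label{cavity}
\end{equation}
At $x=\ell=\pi-\arctan r$ it has radius 1 and radial velocity
$-(r^{-1}-r)$. A kick of strength $r^{-1}-r$ puts it on the unit circle.
The same two kicks, at $L-\ell$ and $L$ in reverse order, take it from the
circle to an ellipse with the original $N$.

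The angle of that ellipse is adjusted in the middle part, whose length is
$L-2\ell\ge3\pi/2$. Let $\pi/2\le\sigma\le3\pi/4$ and
$\beta=-2\cot\sigma\in[0,2]$. A kick $\beta$ at the point $z=1$ of the
circle gives the arc $\cos x+(i+\beta)\sin x$. After the time $\sigma$ it
reaches $e^{i(\pi-\sigma)}$ with radial velocity $-\beta$, and a second
kick $\beta$ restores the circular motion. This excursion makes the polar
angle lag by $2\sigma-\pi$, and adds
$\half\beta^2\sigma+\beta\le3\pi/2+2$ to $F$. Two excursions fit into the
middle part and give any lag from 0 to $\pi$. So every $\chi$ is obtained,
with
\[
F\le L+rb+\ell(\nu-2)+(r^{-1}-r)+3\pi+4 .
\]
If $r<1$, then $rb+\ell(\nu-2)\le r\sqrt N+\pi/r^2=B$. If $r=1$, the same
sum is at most $\sqrt N\le B$, as $N\le4\pi^2$. Finally,
$r^{-1}-r\le(N/2)^{1/6}=T_g^{-1/12}$ and $3\pi+5<15$. Equation (\ref{key})
now yields (\ref{upper}).

We turn to statement iii), where $g=0$, $\chi=\pi/2$ and
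$N=2/\sqrt T\to\infty$. The lower bound for $L\ge2\pi$ is contained in
(\ref{cube}). For $L<2\pi$ it suffices to consider barriers with
$F=O(N^{1/2})$ if $L<\pi$, and $F=O(N^{1/3})$ if $L\ge\pi$. Then
$\int_0^L\rho\le2F=o(N)$. The second inequality in (\ref{comp}) gives
$r^{-2}=o(N)$, so $a^2\sim N$. The first then gives $x_0\to0$, so
$b\sim\sqrt N$. This applies at both edges. With $r_0=|z(0)|$ and
$r_L=|z(L)|$, we obtain
\begin{equation}
F=\int_0^L\rho\,dx+\half(r_0+r_L)\sqrt N\,(1+o(1)).\label{thin}
\end{equation}
If $L<\pi$, then $r_0r_L\ge\sin L$ by (\ref{sturm}). Hence
$F\ge(N\sin L)^{1/2}(1-o(1))$, which is the lower bound in the first line
of (\ref{opaque}).

If $\pi\le L<2\pi$, Eq.~(\ref{thin}) shows that $r_0,r_L\to0$. Introduce
the real solutions
\[
s_0(x)=\im\bigl(\ov{z(0)}z(x)\bigr),\qquad
s_L(x)=\im\bigl(\ov{z(x)}z(L)\bigr).
\]
The minor semi-axes of the outer ellipses equal $\lambda^{-1/2}$, which is
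$o(r_0)$ and $o(r_L)$. So the directions of $z(0)$ and $z(L)$ approach the
respective major axes, which are perpendicular. Consequently
\begin{equation}
\rho\ge(1-o(1))\,(s_0^2/r_0^2+s_L^2/r_L^2).\label{split}
\end{equation}
By (\ref{sturm}), $s_0\ge\sin x$ on $[0,L/2]$ and $s_L\ge\sin(L-x)$ on
$[L/2,L]$. Let $\mu=s_0(L/2)/s_L(L/2)>0$. The Wronskian of the two
solutions is $s_L(0)$, and $|s_L(0)|\le r_0r_L\to0$. Since
$(s_0/s_L)'=s_L(0)/s_L^2$, we have $s_0/s_L=\mu+o(1)$ uniformly on
$[L/2,L-\delta]$ for each $\delta>0$. Likewise
$s_L/s_0=\mu^{-1}+o(1)$ on $[\delta,L/2]$. Letting $\delta$ decrease
slowly, we get, uniformly in $\mu$,
\[
\int_0^Ls_0^2\ge(1-o(1))(1+\mu^2)I,\qquad
\int_0^Ls_L^2\ge(1-o(1))(1+\mu^{-2})I,
\]
where $I=\int_0^{L/2}\sin^2x\,dx=(L-\sin L)/4$. Insert this and
(\ref{split}) in (\ref{thin}), and minimize over $r_0$ and $r_L$. Up to a
factor $1-o(1)$,
\[
F\ge\tfrac34(4IN)^{1/3}\bigl[(1+\mu^2)^{1/3}+(1+\mu^{-2})^{1/3}\bigr]
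\ge\tfrac32(8IN)^{1/3},
\]
because $(1+\mu^2)(1+\mu^{-2})\ge4$. This is the lower bound in the second
line of (\ref{opaque}).

It remains to exhibit orbits which attain these limits. Let the incoming
ellipse have its major axis along the real line. We enter the barrier at a
point $z(0)=re^{i\eta}$ of this ellipse with $\re z(0)>0$ and radial
velocity $-b<0$. In all cases below $r=O(1)$ and $r^{-2}=o(N)$, so
$\eta\to0$ and $b\sim\sqrt N$. The orbits will have the symmetry
$z(L-x)=\pm i\,\ov{z(x)}$. It makes the outer axes perpendicular, as
required, and gives $F=rb+\int_0^L\rho$. When arcs of unit angular momentum
are joined, the jump of $z'$ is automatically radial, so we need only check
that it points outwards.

For $L<2\pi$ take the upper sign, and on $[0,L/2]$ the free arc
\[
z=\frac{re^{i\eta}\sin(L/2-x)+he^{i\pi/4}\sin x}{\sin(L/2)},\qquad
h=\frac{\sin(L/2)}{r\sin(\pi/4-\eta)} .
\]
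The value of $h$ makes the angular momentum 1. The radial velocity at $0^+$
is $O(1/r)=o(b)$, so the first kick is outward. The central kick reverses
the radial velocity
\[
[\,h\cos(L/2)-r\cos(\pi/4-\eta)\,]/\sin(L/2),
\]
and is outward if this is negative. For $L<\pi$ that is so when $r$ is
fixed, $r^2>\sin L$, and $N$ is large. Then $F\sim r\sqrt N$, and we let
$r^2\to\sin L$. For $L\ge\pi$ the velocity is always negative. We take
$r^3=8I/\sqrt N$ and find $F\sim r\sqrt N+4I/r^2=\frac32(8IN)^{1/3}$.

For $L\ge2\pi$ take the lower sign and $r^3=2\pi/\sqrt N$. On $[0,\ell]$,
with $\ell=\pi-\delta$, use the arc (\ref{cavity}) multiplied by
$e^{i\eta}$. This arc and its mirror image contribute at most $\pi\nu$ to
$\int\rho$. Thus $F\le B+O(1)$, provided they can be joined by a bounded
middle arc with outward kicks. Put $c=\im(\ov{z(\ell)}z(L-\ell))$.

If $L>2\pi$, choose the small $\delta>0$ for which $|z(\ell)|=2$. Then
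$z(\ell)\to2i$, $z(L-\ell)\to-2$ and $c\to4$. Let $S$ be the solution with
$S(0)=0$, $S'(0)=1$ for a constant $U\ge0$, and choose $U$ so that
$S(L-2\ell)=c$. Such a value exists and stays bounded, because $S\le1$ for
$U=0$, while $S(L-2\ell)\to\infty$ as $U\to\infty$, uniformly for
$L-2\ell\ge L-2\pi$. The middle arc
\begin{equation}
z(x)=\bigl[z(\ell)S(L-\ell-x)+z(L-\ell)S(x-\ell)\bigr]/c\label{middle}
\end{equation}
has unit angular momentum and is bounded together with its derivative. The
radial velocity at $\ell^-$ is asymptotic to $-1/r$, so the kicks are
outward.

If $L=2\pi$, put $\tan\delta=r^2y$. Then
$z(\ell)=e^{i\eta}r(iy-1)\cos\delta$, and
\[
\ov{z(\ell)}z(L-\ell)=e^{-2i\eta}r^2\,[\,2y+i(y^2-1)\,]\cos^2\delta .
\]
We use (\ref{middle}) with $U=0$. The condition $c=\sin2\delta$ reads
$(y^2-1)\cos2\eta=2y(1+\sin2\eta)$, and it has a root $y\to1+\sqrt2$. The
middle arc is $O(r)$. In the limit, $\re(\bar zz')$ jumps at $\ell$ from
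$-y$ to $-(y-1)^2/(2y)=-1/y$, so the kicks are again outward. This
completes the proof of (\ref{opaque}).

Let us return to wave packets. If $\hat\rho_t$ is the freely moving state,
its transmitted part is asymptotically
$A(\hat p)\hat\rho_tA(\hat p)^\dagger$. With $\hat q=i\partial_p$, the Weyl
symbol of $A^\dagger\hat qA$ is $T(p)(q-v\tau^{\rm W})$. Hence the centroid
of the transmitted packet is given without any expansion (cf.\
Ref.~\cite{hauge}) by
\begin{equation}
\bar q_t=P^{-1}\int T(p)\,(q+vt-v\tau^{\rm W})\,\rho_0(q,p)\,dq\,dp,
\label{centroid}
\end{equation}
where $\rho_0$ is the initial Wigner function, $v=p/m$, and $P$ is the total
transmission probability. Let $\langle\cdot\rangle$ denote the average over
the transmitted momenta. For the Gaussian state, integration by parts in
$p$ turns (\ref{centroid}) into $\bar q_t=Q+\langle v\tau_0\rangle$. So
$v\tau_0$ is the exact advance of the centroid in the limit
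$\Delta p_0\to0$ at fixed $g$ and a fixed barrier, and Eq.~(\ref{sup})
gives its supremum.

The condition $T_g>0$, i.e.\ $|g|<g_*=\sqrt{T/R}$, marks a true threshold.
Optimizing (\ref{sqrt}) over $g$ gives
\[
\theta^2-(g_*\theta^{\rm A})^2\ge TL^2 .
\]
Take the barriers of statement ii) for $g'\uparrow g_*$. They have
$\theta-g'\theta^{\rm A}\to0$, which is compatible with the last inequality
only if $\theta^{\rm A}\to+\infty$. Then $\theta_g\to-\infty$ for every
$g>g_*$. Thus the speed-up effect cannot make the advance exceed the
barrier width while $t<mg_*/[2(\Delta p_0)^2]$. At later times, for
$L\ge7\pi/2$, the coefficient $\tau_0$ has no upper bound in terms of $T$,
$d$ and $\epsilon$.

The bounds also apply to packets which are neither Gaussian nor narrow, and
to mixed states. Let the incident momenta be positive. By
(\ref{centroid}), the transmitted centroid leads that of the filtered free
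state $|A|\hat\rho_t|A|/P$ by $\Delta=d-\langle\theta/p\rangle$. Now
$\langle1/T\rangle=1/P$, and the functions $X^{-1/2}$ and $X^{-1/3}p^{-1}$
are convex for $X,p>0$. Jensen's inequality with $X=1/T$, together with
(\ref{sqrt}) and (\ref{cube}) at $g=0$, yields
\begin{equation}
\Delta\le d\,(1-\sqrt P),\qquad
\Delta\le d-\frac{3\,(4\pi P)^{1/3}}{2\langle p\rangle},
\end{equation}
the second bound being valid if all incident momenta are at least $2\pi/d$.

In conclusion, we note the physical origin of the cube root. In the nearly
optimal barriers with $L\ge2\pi$, the outer walls have strength
$\beta\sim\sqrt N/r$, and the leading terms of (\ref{key}) are
$\theta\sim2/\beta+\pi\beta^2T/2$. The first term is the delay in
reflection from a wall, which decreases as the wall is made stronger. The
second comes from the wave which must be stored behind a strong wall to
drive the flux $T$ through it. A repulsive potential cannot bring that wave
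back to zero in less than half a wavelength, and the balance of the two
terms gives $T^{1/3}$. The $\delta$-terms may be replaced by narrow
rectangles with an arbitrarily small change of $T$, $\tau^{\rm W}$ and
$\tau^{\rm A}$, so the constants are sharp for ordinary potentials too. The
required heights grow as $T\to0$, and we have not treated the problem with
a prescribed height. Nor do we claim that the error exponent $5/12$ in
(\ref{sup}) is optimal.

\end{document}
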